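\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{propalph}[theoalph]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{techthm}{Main Technical Theorem}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}
\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\chicrit}{\chi_{\operatorname{crit}}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Phase transitions of every order]{Phase transitions of every order in the quadratic family}
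\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible singularities of the real or complex geometric pressure function at a continuous phase transition of a transitive real quadratic map with non-recurrent critical point.
Every convex singularity occurs, at every inverse temperature larger than~$1$, up to a bounded rescaling of the variable whose optimal constant is~$e/(e-1)$.
Up to asymptotic equivalence, the singularities of finite order are exactly the inverses of Bernstein functions.
In particular, every critical exponent and every Ehrenfest order occurs, and so does the Kosterlitz--Thouless singularity.
We also characterize the transitions at which the pressure is infinitely differentiable.
\end{abstract}

\maketitle

\section{Introduction}
For a uniformly expanding map~$f$, the pressure of the potential $-t\log|Df|$ is a real analytic function of~$t$.
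A critical point can destroy this analyticity, even if it is not recurrent.
Makarov and Smirnov discovered the mechanism for certain conformal Cantor sets~\cite{MS03}, and Coronel and Rivera-Letelier found it in the quadratic family.
In their first example the pressure is not differentiable~\cite{CR13}.
In the second, the real and complex pressure functions are linear after a parameter~$t_*$, and at $t=t_*-x$ both exceed that linear function by an amount between
\begin{equation}\label{e:CR}
2^{-(A/x+B^-)^2}\quad\text{and}\quad 2^{-(A/x-B^+)^2};
\end{equation}
see the Main Theorem of~\cite{CR15}, where it is deduced that these functions are of class~$C^2$ at~$t_*$.
Quadratic-like maps with a singularity resembling $\exp(-x^{-3/2})$ appeared later in~\cite{CR19}.

Here we ask which singularities are possible.
The answer is that all convex ones are, if a bounded rescaling of~$x$ is allowed, and we find the best bound.
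At a finer level there is an obstruction, and for transitions of finite order we show that it is the only one.

\subsection{Statement of results}
Put $f_c(z):=z^2+c$.
Let~$\cN$ be the set of~$c$ in~$[-2,-1]$ such that~$f_c$ is topologically exact on $I_c:=[c,f_c(c)]$ and~$0$ is not in the closure of the orbit of~$c$.
Put $X_c^{\R}:=I_c$, and let~$X_c^{\C}$ be the Julia set~$J_c$.
For~$\K$ in~$\{\R,\C\}$, the \emph{geometric pressure function} is
$$P_c^{\K}(t):=\sup\left\{h_\mu(f_c)-t\int\log|Df_c|\,d\mu\right\},$$
the supremum being over the invariant probability measures on~$X_c^{\K}$.
We also write $\chicrit(c):=\liminf_k\frac1k\log|Df_c^k(c)|$.

We say that~$P_c^{\K}$ \emph{freezes at} $t_*>0$ if, for some $\chi>0$, we have $P_c^{\K}(t)=-t\chi/2$ for $t\ge t_*$ and the \emph{singular part}
$$\Delta(x):=P_c^{\K}(t_*-x)+(t_*-x)\chi/2$$
is strictly positive for $x>0$.
For~$c$ in~$\cN$, the pressure is real analytic on~$(0,+\infty)$ except at such a point~\cite{PR11,PR19}.

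A \emph{profile} is a convex function~$\varphi$ on an interval~$[0,x_0]$ with $\varphi(0)=\varphi'(0)=0$ and $\varphi(x)>0$ for $x>0$.
Thus~$\Delta$ is a profile unless the transition is of first order.
A profile is \emph{flat} if it is~$O(x^n)$ for every~$n$.

\begin{mainthm}
Let $\K\in\{\R,\C\}$, $t_*>1$, and $C>e/(e-1)$.
For every profile~$\varphi$ there is~$c$ in~$\cN$ such that~$P_c^{\K}$ freezes at~$t_*$, with $\chi=\chicrit(c)$, and
\begin{equation}\label{e:main}
\varphi(x)\le\Delta(x)\le\varphi(Cx)\quad\text{for all small }x>0.
\end{equation}
If~$\varphi$ is flat, then~$c$ can be chosen so that~$P_c^{\K}$ is of class~$C^\infty$ on~$(0,+\infty)$.

Both bounds are sharp.
No~$P_c^{\K}$ with~$c$ in~$\cN$ freezes at a point $t_*\le1$, and there is a profile for which~\eqref{e:main} is impossible whenever $C<e/(e-1)$.
\end{mainthm}

For a finite measure~$\nu$ on~$(0,+\infty)$, put $\onu(k):=\nu((k,+\infty))$ and
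$$\psi_\nu(\delta):=\int(1-e^{-\delta k})\,d\nu(k)=\int_0^{+\infty}\onu(k)\,\delta e^{-\delta k}\,dk .$$
These are the bounded Bernstein functions that vanish at~$0$.
A profile~$\varphi$ is of \emph{Bernstein type} if $\varphi\sim\psi_\nu^{-1}$ for some~$\nu$.
Here~$\sim$ means that the quotient tends to~$1$ at~$0$.

\begin{theoalph}\label{t:exact}
Let $\K\in\{\R,\C\}$ and $t_*>1$.
\begin{enumerate}
\item[1.] Let~$\varphi$ be a profile of Bernstein type with $\varphi(x)\ge\exp(-x^{-a})$ for some $a>0$ and all small~$x$.
Then there is~$c$ in~$\cN$ such that~$P_c^{\K}$ freezes at~$t_*$ and $\Delta\sim\varphi$.
\item[2.] Let~$c$ in~$\cN$ be such that~$P_c^{\K}$ freezes at~$t_*$, with $\Delta'(0)=0$ and $x\log\Delta(x)\to0$ as $x\to0$.
Then~$\Delta$ is of Bernstein type.
\end{enumerate}
\end{theoalph}

So a profile with $\varphi(x)=\exp(-o(1/x))$ is asymptotic to a singular part if and only if it is of Bernstein type.
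This covers every profile of finite order, that is, bounded below by a power of~$x$.

\begin{theoalph}\label{t:smooth}
Let~$c$ in~$\cN$ be such that~$P_c^{\K}$ freezes at~$t_*$.
Then~$P_c^{\K}$ is of class~$C^\infty$ near~$t_*$ if and only if, for every $\eps>0$, we have $\Delta'(x)\le\Delta(x)^{1-\eps}$ for all small $x>0$.
\end{theoalph}

\begin{coro}\label{c:examples}
Let $\K\in\{\R,\C\}$, $t_*>1$, and $A>0$.
\begin{enumerate}
\item[1.] For every $\gamma>1$ there is~$c$ in~$\cN$ such that~$P_c^{\K}$ freezes at~$t_*$ and, for every $n\ge0$,
$$\Delta^{(n)}(x)=\bigl(A\gamma(\gamma-1)\cdots(\gamma-n+1)+o(1)\bigr)x^{\gamma-n}.$$
For an integer~$\gamma$, the pressure is of class~$C^{\gamma-1}$ and its derivative of order~$\gamma$ has a jump at~$t_*$.
\item[2.] For every $a>0$ there is~$c$ in~$\cN$ such that~$P_c^{\K}$ freezes at~$t_*$, is of class~$C^\infty$ on~$(0,+\infty)$, and satisfies $\Delta(x)\sim\exp(-Ax^{-a})$.
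\item[3.] For the parameter of the Main Theorem of~\cite{CR15}, both pressure functions are of class~$C^\infty$ on~$(0,+\infty)$.
\end{enumerate}
\end{coro}

The case $a=1/2$ of part~2 is the Kosterlitz--Thouless singularity.

\subsection{Notes and references}
Unlike~\cite{CR15}, we prescribe one of the two pressure functions at a time.
This cannot be avoided: when the real transition has finite order, the complex one does not take place at the same point (Remark~\ref{r:real complex}).
For profiles that are not $\exp(-o(1/x))$, we do not know a necessary and sufficient condition for $\Delta\sim\varphi$.

Critical exponents were computed for intermittent maps by Lopes~\cite{Lop93}.
Their relation to the tail of a return time was developed by Sarig~\cite{Sar06} and by Bruin, Terhesiu, and Todd~\cite{BTT19}.
Proposition~\ref{p:Bernstein} below is a result of that kind, with no assumption of regular variation.
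Bruin and Todd found transitions of high order for piecewise linear models with infinitely many branches~\cite{BT15}.
Kucherenko and Quas realize general convex functions as pressure functions by choosing a continuous potential on a full shift~\cite{KQ22}.
In our setting the map determines the potential, and only one real parameter is free.

The idea of controlling the pressure by the derivatives along a critical orbit that lies in an expanding Cantor set comes from~\cite{MS03,CR13}.
Lemmas~\ref{l:Bowen} and~\ref{l:levels} are versions of the Bowen type formula and of the decomposition into levels of~\cite{CR13}.
We prove them because we need other parameters.

\subsection{Strategy and organization}
In~\S\ref{s:prelim} we express the pressure through the leading eigenvalue of an induced transfer operator.
Keeping only the branches with return time at most~$K$ gives an approximate freezing point~$\tau_K$.
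In~\S\ref{s:near} we prove Theorem~\ref{t:smooth}, and we show that the speed at which~$\tau_K$ tends to~$t_*$ determines~$\Delta$.
This gives part~2 of Theorem~\ref{t:exact}.

In~\S\ref{s:steering} we prescribe $\frac12(\log|Df_c^k(c)|-k\chi)$ up to a bounded error.
Each narrow dip of this sequence raises~$\tau_K$ by an amount that is known only up to a bounded factor.
For this reason we do not fix the itinerary in advance, as is done in~\cite{CR15}.
In~\S\ref{s:finale} we choose the depth of each dip after measuring the effect of the previous ones, so that the errors are corrected as they appear.

\section{Preliminaries}\label{s:prelim}
We write $a\lesssim b$ if $a\le Cb$ for a constant~$C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.
The letters $C$ and~$\upsilon$ denote positive constants whose values can change.
Constants can depend on an upper bound for~$t$.
In this section~$c$ is in~$\cN$, $f=f_c$, $X=X_c^{\K}$, $P=P_c^{\K}$, and $\chi>0$ is given.
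The fixed points of~$f$ are $\alpha<0<\beta$.

\subsection{Expansion, preimages, and nice sets}
All the cycles of~$f$ are repelling, and the real iterated preimages of~$0$ are dense in~$[-\beta,\beta]$; see~\cite{dMvS93}.
We use three further known facts.

\smallskip
(E) \emph{For each $r_1>0$ we have $|Df^m(z)|\ge C^{-1}e^{\upsilon m}$ whenever $z,\dots,f^{m-1}(z)$ lie in the filled Julia set and outside~$B(0,r_1)$.}
This is Ma\~n\'e's theorem~\cite{Man93}.
By compactness it holds with uniform constants for all parameters near~$c$.
The inverse branch along such an orbit extends, with bounded distortion and exponential contraction, to a disk of definite radius about~$f^m(z)$.

\smallskip
(T) \emph{For $t>0$ we have} $P(t)=\lim_m\frac1m\log\sum_{y\in X\cap f^{-m}(0)}|Df^m(y)|^{-t}$.
See~\cite{PRS04} for the complex case and~\cite{PR19,Prz18} for the real case.
The base point~$0$ is allowed because it is not in the closure of the orbit of~$c$; compare the proof of~\cite[Proposition~5.1]{CR15}.

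\smallskip
(N) A connected open neighborhood~$V$ of~$0$ is \emph{nice} if $f^j(\partial V)\cap V=\emptyset$ for every $j\ge0$.
\emph{There are arbitrarily small nice sets}~\cite{PR07}.
\emph{If the critical orbit avoids~$\alpha$, then the Yoccoz puzzle pieces containing~$0$ are nice and shrink to~$0$.
Each of them moves continuously and stays nice for complex parameters near~$c$}~\cite{Mil00,Roe00}.
For a real parameter, such a piece meets~$\R$ in an interval bounded by iterated preimages of~$\alpha$.

\subsection{Induced map and transfer operators}
Fix $r>0$ such that the orbit of~$c$ avoids~$B(0,3r)$.
Let~$B$ be the closure of~$B(0,r)$, and fix a nice set $V\subset B(0,r/100)$.
If $f^m(y)=0$, put
$$m(y):=m\quad\text{and}\quad v(y):=\log|Df^m(y)|-m\chi/2 .$$
Such a point~$y$ of~$X$ is a \emph{landing point} if $f^j(y)\notin V$ for $0\le j<m$.
A point~$w$ of $V\cap X$ is a \emph{return point} if~$f(w)$ is a landing point.
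Let~$\cR$ be the set of return points, and put
$$Q_m(t):=\sum_{w\in\cR,\ m(w)=m}e^{-tv(w)},\qquad S_m(t):=\sum_{y\text{ landing},\ m(y)=m}e^{-tv(y)}.$$

For~$w$ in~$\cR$, let~$G_w$ be the inverse branch of~$f^{m(w)}$ on~$B(0,2r)$ with $G_w(0)=w$.
It omits~$0$, so Koebe's theorems give $|DG_w(0)|\le1/50$, $|DG_w|\le1/4$ on~$B$, and $G_w(B)\subset B$.
They also show that the functions
$$u_w:=-\log|DG_w|-m(w)\chi/2$$
have a common Lipschitz constant on~$B$, depending only on~$r$.
Note that $u_w(0)=v(w)$.

Every pull-back of~$V$ is contained in~$V$ or disjoint from it.
Hence, for $\K=\C$, the~$G_w$ are the inverse branches of the first return map to~$V$, and for $\K=\R$ they are the real ones among them.
Each iterated preimage of~$0$ in $V\cap X$ is thus equal to $G_{w_1}\circ\dots\circ G_{w_n}(0)$ for a unique word in~$\cR$.

Given $g\colon\cR\to[0,+\infty)$, consider the operator
$$L_{t,g}h:=\sum_{w\in\cR}g(w)e^{-tu_w}\,h\circ G_w$$
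on the Lipschitz functions on~$B$, and put $\lambda:=\lim_n(L_{t,g}^n1(0))^{1/n}$.
For $g=e^{-\delta m}$ we write $L_{t,\delta}$ and~$\lambda(t,\delta)$.
When~$g$ is the indicator of $\{m\le K\}$, with~$K$ real, we write $L_t^K$ and~$\lambda_K(t)$.

Put $M:=\sum_wg(w)e^{-tv(w)}$.
If $M=+\infty$, then $\lambda=+\infty$.
Suppose $0<M<+\infty$.
For a large~$C$, the operator $L=L_{t,g}$ maps the cone of positive functions with $4C$-Lipschitz logarithm into the cone with constant~$2C$.
The Ruelle--Perron--Frobenius theorem, proved by cone contraction as in~\cite{Bal00}, therefore holds with constants depending only on~$r$ and the bound for~$t$.
That is, $\|L\|\asymp\lambda\asymp M$, and there are a function $h\asymp1$ of bounded Lipschitz norm and a probability measure~$\mu$ such that
$$Lh=\lambda h,\qquad\mu L=\lambda\mu,\qquad\mu(h)=1,\qquad\|\lambda^{-n}L^n-h\otimes\mu\|\lesssim e^{-\upsilon n}.$$
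By perturbation theory, the leading eigenvalue is a holomorphic function~$\Lambda$, bounded by~$2\lambda$, on a ball of operators about~$L$ of radius $\asymp\lambda$.
Its derivative at~$L$ is $L'\mapsto\mu(L'h)$, and the eigenvectors $h$ and~$\mu$ vary continuously in norm.

\begin{lemm}\label{l:eigen}
\begin{enumerate}
\item[1.] For two such operators, $|\lambda'-\lambda|\lesssim\sum_w\sup_B|g'(w)e^{-t'u_w}-g(w)e^{-tu_w}|$.
If $t'=t$ and $g'\ge g$, then
$$\lambda'-\lambda\asymp\|L'-L\|\asymp\sum_w(g'-g)(w)e^{-tv(w)}.$$
\item[2.] If $t'\ge t$, then $\lambda_K(t')\le\lambda_K(t)^{t'/t}$ and $\lambda(t',0)\le\lambda(t,0)^{t'/t}$.
\item[3.] If $\lambda(t,\delta)=1$ and $0\le\delta\le1$, then
$$\mu\Bigl(\sum_w(tu_w+\delta m(w))e^{-tu_w-\delta m(w)}h\circ G_w\Bigr)\ge C^{-1},$$
with~$C$ independent of $t$ and~$\delta$.
\end{enumerate}
\end{lemm}

When the operator can be differentiated, the quantity in part~3 is $-t\partial_t\lambda-\delta\partial_\delta\lambda$, the last term being absent for $\delta=0$.

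\begin{proof}
Part~1 follows from $(\lambda'-\lambda)\mu'(h)=\mu'((L'-L)h)$.
Part~2 follows by applying $\sum b_i^s\le(\sum b_i)^s$, for $s\ge1$, to the sum~$L^n1(0)$.

For part~3, the functions $p_w:=e^{-tu_w-\delta m(w)}h\circ G_w/h$ add up to~$1$, and~$h\mu$ is stationary for the Markov chain that they define.
So the quantity in question equals $-\int\sum_wp_w\log p_w\cdot h\,d\mu$.
For a fixed~$w$, both $p_w$ and~$p_{-w}$ are bounded away from~$0$, hence also from~$1$.
\end{proof}

\begin{lemm}\label{l:Bowen}
For $t>0$ we have $P(t)+t\chi/2=\inf\{\delta\in\R:\lambda(t,\delta)<1\}$.
\end{lemm}

\begin{proof}
We have $\lambda(t,\delta)<1$ if and only if $\sum_nL_{t,\delta}^n1(0)$ converges.
This is the sum of $e^{-tv(y)-\delta m(y)}$ over the iterated preimages of~$0$ in $V\cap X$.
Some iterate of~$f$ maps $V\cap X$ onto~$X$, and~$|Df|$ is bounded on~$X$.
So convergence is not affected if the sum is extended to all the iterated preimages of~$0$ in~$X$.
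Now use~(T).
\end{proof}

\subsection{Return points and the critical orbit}
Put
$$a_k=a_k(c):=\tfrac12\bigl(\log|Df^k(c)|-k\chi\bigr).$$

\begin{lemm}\label{l:levels}
\begin{enumerate}
\item[1.] We have $Q_m(t)\lesssim\sum_{k=0}^{m-1}e^{-ta_k}S_{m-1-k}(t)$.
The constant depends on~$c$ only through~$r$ and the constants in~\textup{(E)} for $r_1=r$.
\item[2.] If $c\ne-2$, then for every $k\ge0$ there is a real return point~$w$ with $k<m(w)\le k+C$ and $v(w)\le a_k+C$.
The constant is uniform on compact subsets of $\cN\setminus\{-2\}$ on which~$r$ is fixed and~$V$ contains a fixed disk about~$0$.
\end{enumerate}
\end{lemm}

\begin{proof}
\partn{1}
Fix a small $\eta>0$.
Given~$w$ in~$\cR$, put $d_j:=f^{j+1}(w)-f^j(c)$, and let~$k$ be the first index with $|d_k|>\eta$.
Then $k<m(w)$, and $y:=f^{k+1}(w)$ is a landing point.
The pair~$(k,y)$ determines~$w$ up to sign.

We have $d_{j+1}=d_j(2f^j(c)+d_j)$, so~(E) gives $|d_j|\lesssim e^{-\upsilon(k-j)}$ for $j\le k$.
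Therefore $|w|^2=|d_0|\asymp|Df^k(c)|^{-1}$ and $|Df^k(f(w))|\asymp|Df^k(c)|$.
It follows that $v(w)=a_k+v(y)+O(1)$, which proves part~1.

\partn{2}
Take $\eta<\beta-|c|$ small, and let~$G$ be the inverse branch of~$f^k$ on $B(f^k(c),\eta)$ that sends the center to~$c$.
It maps one of the two real radii to the right of~$c$.
That radius contains a point~$z$ that is mapped to~$0$ in a bounded number of steps.
The bound is locally uniform in~$c$, because finitely many such points suffice and they persist under perturbation.

The real point $w':=\sqrt{G(z)-c}$ is in~$V$, and $|Df^{k+1}(w')|\lesssim|Df^k(c)|^{1/2}$.
Its first return time to~$V$ lies in $(k,k+C]$.
The return point of the corresponding branch has the required properties.
\end{proof}

\section{The pressure near the freezing point}\label{s:near}
Throughout this section~$c$ is in~$\cN$, the function $P=P_c^{\K}$ freezes at~$t_*$, and~$\chi$ is given by $P(t_*)=-t_*\chi/2$.
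Then $c\neq-2$, because $P_{-2}^{\K}(t)=(1-t)\log2$ for $t>0$.
We denote by $\delta\mapsto x(\delta)$ the inverse of~$\Delta$.
After a preliminary estimate, we prove Theorem~\ref{t:smooth} in~\S\ref{ss:smooth} and part~2 of Theorem~\ref{t:exact} in~\S\ref{ss:Bernstein}.

\subsection{An a priori bound}
\begin{lemm}\label{l:apriori}
We have $\lambda(t_*,0)\le1$, and there is $t_0<t_*$ with $\sup_mQ_m(t_0)<+\infty$.
In particular, $v$ is bounded below on~$\cR$, and $\lambda(t_*-x(\delta),\delta)=1$ for small $\delta>0$.
\end{lemm}

\begin{proof}
By Lemma~\ref{l:Bowen}, $\lambda(t_*,\delta)<1$ for $\delta>0$.
Letting $\delta\to0$ gives $\sum_mQ_m(t_*)<+\infty$ and $\lambda(t_*,0)\le1$.
Choose~$n$ with $f^n(V\cap X)=X$.
Every landing point is then~$f^j(w)$ for some~$w$ in~$\cR$ and $j\le n$.
So $\sum_mS_m(t_*)<+\infty$, and this holds for every sufficiently small nice set.

Let~$Z_m$ be the supremum over~$z$ in~$X$ of $\sum_ye^{t_*m\chi/2}|Df^m(y)|^{-t_*}$, where~$y$ runs over the points of $X\cap f^{-m}(z)$ with $y,\dots,f^{m-1}(y)\notin V$.
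This sequence is submultiplicative.
We show that it tends to~$0$.

Take a small~$r_1$ with $B(0,2r_1)\subset V$.
By~(E) there is $\eta>0$ such that the inverse branches in question extend to~$B(z,\eta)$ with bounded distortion, and stay within~$r_1$ of the orbit of~$y$.
Take a finite $\eta$-dense subset~$Y$ of~$X$ made of iterated preimages of~$0$.
Take a nice set $V'\subset B(0,r_1)$ that contains no point of their forward orbits other than~$0$.
Pulling back a point of $Y\cap B(z,\eta)$ assigns to each~$y$, injectively, a point~$y'$ of comparable weight whose orbit avoids~$V'$ until it hits~$0$.
The point~$f^2(y')$ is in~$X$.
In the real case this holds because~$y'$ is within~$r_1$ of~$I_c$, and $f^2(c)$ and~$f^3(c)$ are interior to~$I_c$.
Hence $Z_m\lesssim\sum_{j\ge m-2}S'_j(t_*)$, where~$S'_j$ refers to~$V'$.

So~$Z_m$ tends to~$0$, and therefore it does so exponentially.
We have $S_m(t_*)\le Z_m$ and $v(y)\le m(y)\log4$.
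Thus $S_m(t_0)\lesssim e^{-\upsilon m}$ for some $t_0<t_*$.
Part~2 of Lemma~\ref{l:levels} and the convergence of $\sum_mQ_m(t_*)$ show that~$a_k$ is bounded below, and part~1 then bounds~$Q_m(t_0)$.
Finally, for $t\ge t_0$ the function $\lambda(t,\cdot)$ is finite and continuous on~$(0,+\infty)$, so the last assertion follows from Lemma~\ref{l:Bowen}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:smooth}}\label{ss:smooth}
Suppose~$P$ is smooth near~$t_*$.
The function~$\Delta$ vanishes on~$(-\infty,0]$ and is nondecreasing.
So the Landau--Kolmogorov inequality on~$(-\infty,x]$ gives $\Delta'(x)\le C_n\Delta(x)^{1-1/n}$ for every~$n$ and all small~$x$.

For the converse, fix $t_1\in(t_0,t_*)$.
For small $x>0$ put $t:=t_*-x$, $\delta:=\Delta(x)$, and $\ell:=\log(1/\delta)$.
We claim that the operators
$$L(\zeta,\xi):=L_{t+\zeta/\ell,\ \delta(1+\xi/\ell)},\qquad\zeta,\xi\in\C,\quad|\zeta|,|\xi|\le1,$$
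are bounded uniformly in~$x$.
By Lemma~\ref{l:apriori}, the terms with $\delta m(w)>2\ell$ contribute $\lesssim\sum_{m>2\ell/\delta}e^{-\delta m/2}\lesssim1$.
Those with $v(w)>\ell/(t_1-t_0)$ contribute $\lesssim\delta\sum_mQ_m(t_0)e^{-\delta m/2}\lesssim1$.
Each remaining term is comparable in norm to the corresponding term of~$L(0,0)$, whose leading eigenvalue is~$1$.
This proves the claim.

It follows that $F:=\Lambda(L(\zeta,\xi))-1$ is holomorphic and uniformly bounded on a bidisk of radius independent of~$x$.
Since $\partial_t\lambda=\Delta'(x)\partial_\delta\lambda$ and $\delta\le x\Delta'(x)$, part~3 of Lemma~\ref{l:eigen} gives $|\partial_\delta\lambda|\gtrsim1/\Delta'(x)$.
Thus
$$b:=|\partial_\xi F(0,0)|\gtrsim\delta/(\ell\Delta'(x)).$$
Moreover, $|F(\zeta,\xi)-\xi\,\partial_\xi F(0,0)|\lesssim|\zeta|+|\xi|^2$.
By Rouch\'e's theorem, the equation $F=0$ defines a holomorphic function~$\xi(\zeta)$, with $\xi(0)=0$ and $|\xi|\le1$, on a disk of radius $\asymp b^2$.
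So the germ of~$\Delta$ at~$x$ extends holomorphically to a disk of radius $\asymp b^2/\ell$, on which it is bounded by~$2\delta$.
Cauchy's estimates give
$$|\Delta^{(n)}(x)|\le C_n\,\delta\,\ell^{3n}\,(\Delta'(x)/\delta)^{2n}.$$
Under the condition of the theorem, this tends to~$0$ with~$x$ for every~$n$.
\qed

\subsection{Approximate freezing points}\label{ss:Bernstein}
For large~$K$, let~$\tau_K$ be the least~$t$ with $\lambda_K(t)\le1$.
It is nondecreasing in~$K$, and it is at most~$t_*$.
Fix a large integer~$K_0$ and put $\tau_K:=\tau_{K_0}$ for $K<K_0$.
Let~$\tnu$ be the measure with mass $\tnu_m:=\tau_m-\tau_{m-1}$ at each integer $m\ge1$, and put $\tpsi:=\psi_{\tnu}$.

\begin{propalph}\label{p:Bernstein}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\sum_mQ_m(t)<+\infty$ for some $t<t_*$;
\item[(b)] $x(\delta)\log\delta\to0$ as $\delta\to0$.
\end{enumerate}
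Then $\lambda(t_*,0)=1$ and $\tau_K\to t_*$.
If in addition $x(\delta)/\delta$ or $\tpsi(\delta)/\delta$ tends to~$+\infty$ as $\delta\to0$, then $\Delta\sim\tpsi^{-1}$.
\end{propalph}

Case~(b) is part~2 of Theorem~\ref{t:exact}.

\begin{proof}
\partn{1}
In case~(a), call every return point \emph{deep}.
In case~(b), call~$w$ deep if $v(w)>C_1\log m(w)$, where~$C_1$ is a large constant.
By Lemma~\ref{l:apriori}, in both cases there is $t_1<t_*$ with
\begin{equation}\label{e:deep}
\sum_{w\text{ deep}}(1+|v(w)|)e^{-t_1v(w)}<+\infty .
\end{equation}
By an \emph{admissible limit} we mean that $K\to+\infty$ and $t\to t_*$ with $t\le t_*$, and in case~(b) also that $(t_*-t)\log K\to0$.
In such a limit $e^{(t_*-t)u_w}\to1$ in Lipschitz norm, uniformly over the~$w$ with $m(w)\le K$ that are not deep.
Dominated convergence applies to the deep ones.
So $L_{t,g}\to L_*:=L_{t_*,0}$ in norm, whenever $g\le1$ is supported on $\{m\le K\}$ and tends pointwise to~$1$.

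Put $t:=t_*-x(\delta)$ and $N:=\delta^{-2}$.
As $\delta\to0$, the pair $(N,t)$ gives an admissible limit.
The terms of~$L_{t,\delta}$ with $m(w)>N$ have total norm~$O(\delta^2)$.
Hence $\lambda(t_*,0)=1$ and $\lambda_N(t)\ge e^{\delta}(1-O(\delta^2))>1$.
By part~2 of Lemma~\ref{l:eigen}, for large~$K$ we thus have
\begin{equation}\label{e:tau}
\lambda_K(\tau_K)=1\quad\text{and}\quad0\le t_*-\tau_K\le x(K^{-1/2}).
\end{equation}

Let $h$ and~$\mu$ be the eigenvectors of~$L_*$, and put
$$H_K:=\mu\Bigl(\sum_{m(w)\le K}u_we^{-t_*u_w}h\circ G_w\Bigr).$$
Since $u_w>0$ for all but finitely many~$w$, this is eventually nondecreasing in~$K$.
Its limit~$H$ is in~$(0,+\infty]$ by part~3 of Lemma~\ref{l:eigen}, and it is finite in case~(a).
For large~$K$ we have $\sum_{m(w)\le K}(1+|v(w)|)e^{-t_*v(w)}\lesssim H_K$.
The same splitting of the return points, together with the continuity of the eigenvectors, now shows that in an admissible limit
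\begin{equation}\label{e:slope}
-\lambda_K'(t)=(1+o(1))H_K .
\end{equation}

\partn{2}
Fix a small $\eta>0$, then a large $K_1\ge1/\eta$, and let~$\delta$ be small.
Keep $t=t_*-x(\delta)$ and $N=\delta^{-2}$.
The constants implied by~$\lesssim$ below are independent of~$\eta$.
By~\eqref{e:tau} and~\eqref{e:slope}, for~$K$ in~$[K_1,N]$ we have
\begin{equation}\label{e:linear}
\|L_t^K-L_*\|\le\eta\quad\text{and}\quad|\lambda_K(t)-1-H_K(\tau_K-t)|\le\eta H_K|\tau_K-t|.
\end{equation}

Let~$Y$ be an exponential random variable of mean~$1/\delta$, and let~$K$ be the point of~$[K_1,N]$ nearest to~$Y$.
Primes on $Y$ and~$K$ denote independent copies.
Since $\mathbb{P}(Y\ge m)=e^{-\delta m}$, we have $\E L_t^Y=L_{t,\delta}$.
Hence $\Lambda(\E L_t^K)=1+O_\eta(\delta)$.
Expand~$\Lambda$ to second order at~$\E L_t^K$, and use part~1 of Lemma~\ref{l:eigen}:
$$|\E\lambda_K(t)-\Lambda(\E L_t^K)|\lesssim\E\|L_t^K-\E L_t^K\|^2\lesssim\eta\,\E\|L_t^K-L_t^{K'}\|\lesssim\eta\,\E|\lambda_K(t)-1|.$$
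Inserting~\eqref{e:linear} and dividing by~$H_N$, we obtain
\begin{equation}\label{e:weighted}
\bigl|\E[(H_K/H_N)(\tau_K-t)]\bigr|\lesssim\eta\,\E|\tau_K-t|+O_\eta(\delta).
\end{equation}

\partn{3}
Put $\Gamma:=\tpsi(2\delta)-\tpsi(\delta)=\sum_m\tnu_me^{-\delta m}(1-e^{-\delta m})$.
We claim that
\begin{equation}\label{e:H}
0\le1-H_K/H_N\lesssim\eta+K^{-2}\Gamma/\delta .
\end{equation}
This is clear in case~(a).
In case~(b), Lemma~\ref{l:eigen} and~\eqref{e:slope} give, for large~$m$,
$$Q_m(t_*)\lesssim Q_m(\tau_m)\asymp\lambda_m(\tau_m)-\lambda_{m-1}(\tau_m)=\lambda_{m-1}(\tau_{m-1})-\lambda_{m-1}(\tau_m)\lesssim H_m\tnu_m .$$
By~\eqref{e:deep}, we get $H_m-H_{m-1}\lesssim H_m\tnu_m\log m+\eps_m$ for a summable sequence~$\eps_m$.
So
$$1-H_K/H_N\lesssim\eta+\sum_{K<m\le N}\tnu_m\log m .$$
By~\eqref{e:tau} we have $(t_*-\tau_k)\log k\to0$.
Therefore each of the ranges $K<m\le K^3$ and $1/\delta<m\le N$ contributes at most~$\eta$.
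In the remaining range $\log m\lesssim K^{-2}m$, and $\sum_{m\le1/\delta}m\tnu_m\lesssim\Gamma/\delta$.
This proves~\eqref{e:H}.

\partn{4}
Since $\E K^{-2}\lesssim\eta\delta$, inequalities \eqref{e:weighted} and~\eqref{e:H} give
$$|\E\tau_K-t|\lesssim\eta\,\E|\tau_K-t|+\eta\Gamma+O_\eta(\delta).$$
We can replace~$K$ by~$Y$ here, because $\mathbb{P}(K\ne Y)=O_\eta(\delta)$.
Writing $t_*-\tau_Y=\sum_{m>Y}\tnu_m$, we find
$$\E\tau_Y-t=x(\delta)-\tpsi(\delta)\quad\text{and}\quad\E|\tau_Y-\E\tau_Y|\le\E|\tau_Y-\tau_{Y'}|=2\Gamma .$$
Consequently $|x(\delta)-\tpsi(\delta)|\lesssim\eta\Gamma+O_\eta(\delta)$.

As $\Gamma\le\tpsi(\delta)$, either of the additional hypotheses implies $\tpsi'(0)=+\infty$.
Then $\delta=o(\Gamma)$, and so $x(\delta)=\tpsi(\delta)+o(\Gamma)$.
For $0<\eps<1$, concavity gives
$$\tpsi((1-\eps)\delta)\le\tpsi(\delta)-\eps\Gamma\quad\text{and}\quad\tpsi(\delta)+\eps\Gamma\le\tpsi((1+\eps)\delta).$$
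Thus $\tpsi^{-1}(x(\delta))\sim\delta$, as required.
\end{proof}

\begin{rema}\label{r:real complex}
Suppose that~$P_c^{\R}$ freezes at~$t_*$ and that~(b) holds, so the real eigenvalue $\lambda(t_*,0)$ is~$1$.
Since $c\ne-2$, the set $J_c\cap V$ is not contained in~$\R$, so there is a non-real return point.
Adding it makes $\lambda(t_*,\delta)>1$ for small $\delta>0$, by Lemma~\ref{l:eigen}.
Hence $P_c^{\C}(t_*)>P_c^{\R}(t_*)$.
The two functions do not freeze at the same point, because at a freezing point $\chi=\chicrit(c)$.
Indeed, $a_k$ is bounded below; and if it grew linearly, then $Q_m(t_*)$ would decay exponentially by Lemma~\ref{l:levels}, and Lemma~\ref{l:Bowen} would make the pressure analytic at~$t_*$.
\end{rema}

\section{Prescribing the derivative along the critical orbit}\label{s:steering}
Given $\sigma>0$, a \emph{target} is a sequence $(A(k))_{k\ge0}$ of nonnegative numbers with $A(0)=0$ and $|A(k+1)-A(k)|\le\sigma$.
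An example is $A_0(k):=\sigma\sqrt k$.
This section is devoted to the following statement.

\begin{propalph}\label{p:steering}
For each $t_*>1$ there are $t_0\in(0,t_*)$ and $\chi,\sigma,r,\upsilon,C>0$ with the following property.
To each target~$A$ one can assign a parameter~$c(A)$ in~$\cN$ whose orbit avoids~$B(0,3r)$, and a nice set in $B(0,r/100)$, so that for both choices of~$\K$ and all~$t$ in~$[t_0,t_*]$:
\begin{enumerate}
\item[1.] For every~$k$ we have $|a_k(c(A))-A(k)|\le C$, and there is a real return point~$w$ with $k<m(w)\le k+C$ and $v(w)\le A(k)+C$.
\item[2.] $Q_m(t)\le C\sum_{k<m}e^{-tA(k)-\upsilon(m-k)}$.
\item[3.] If $K\ge C$, $K'\ge K+C$, and $A=A'$ on~$[0,K']$, then
$$|\log\lambda_K^A(t)-\log\lambda_K^{A'}(t)|\le CKe^{-\upsilon(K'-K)}.$$
\item[4.] $\lambda^{A_0}(t_*,0)<1$.
\end{enumerate}
\end{propalph}

Superscripts indicate the target or the parameter.
We obtain~$c(A)$ by perturbing a postcritically finite map.

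\subsection{Seeds and loops}\label{ss:seeds}
Fix $t_*>1$.
A \emph{seed} is a pair~$(c_0,\chi)$ such that~$c_0$ is in~$\cN$, its critical orbit is finite and avoids~$\alpha$, and
$$0<\chi<\min\{\chicrit(c_0),\log|2\alpha|\},\qquad P_{c_0}^{\C}(t_*)<-t_*\chi/2 .$$
Since $P_{-2}^{\C}(t_*)=(1-t_*)\log2<0$, the pair~$(-2,\chi)$ is a seed for small~$\chi$.

Given a seed, choose $r_0$ so that~$B(0,3r_0)$ avoids~$\alpha$ and the orbit of~$c_0$.
Let~$B_0$ be the closure of~$B(0,r_0)$.
A \emph{loop} of length~$n$ is a real inverse branch~$\gamma$ of~$f_{c_0}^n$ on~$B(0,2r_0)$ with $\gamma(B_0)\subset B(0,r_0/2)$.
It is \emph{ascending} if $-\log|D\gamma|-n\chi>2$ on~$B_0$, and \emph{descending} if this function is less than~$-2$ on~$B_0$.
Put
$$\chi_{\min}(c_0):=\liminf_{m\to+\infty}\ \min\left\{\tfrac1m\log|Df_{c_0}^m(y)|:y\in I_{c_0}\cap f_{c_0}^{-m}(0)\right\}.$$

Every point of~$I_{c_0}$ has a preimage of a fixed order in $(-r_0/4,r_0/4)$.
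Inverse branches on~$B_0$ have bounded distortion, and their images shrink as the order grows.
So there are arbitrarily long loops whose \emph{exponent} $-\frac1n\log|D\gamma|$ is uniformly as close as we wish to~$\chi_{\min}(c_0)$.
There are also ascending loops.
To get one, follow for a long time a real backward orbit of~$0$ that converges to~$\alpha$, and then apply a fixed real inverse branch that takes~$\alpha$ into $(-r_0/4,r_0/4)$.

\subsection{Parameters}\label{ss:parameters}
Fix a seed, an ascending loop~$\gamma_+$, and any loop~$\gamma_-$, of lengths~$n_\pm$.
Let~$q$ be a periodic point in the orbit of~$c_0$, and let~$U$ be a small closed disk centered at~$q$.
Choose three real inverse branches of iterates of~$f_{c_0}$:
\begin{itemize}
\item $E_1$ on~$U$, with $E_1(q)=c_0$;
\item $E_2\colon U\to\operatorname{int}U$, fixing~$q$, with exponent larger than~$\chi$ on~$U$;
\item $E_3\colon B_0\to\operatorname{int}U$.
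\end{itemize}
These maps and~$\gamma_\pm$ continue holomorphically, with the same inclusions and inequalities, to the parameters~$c$ in a small disk~$D$ about~$c_0$.
Each is a composition of finitely many inverse branches of~$f_c$, and all the successive images avoid a disk~$B(0,3r)$ with $0<r<r_0$.
Fix a puzzle piece $V_c\subset B(0,r/100)$ as in~(N), reducing~$D$ so that it persists and contains a fixed disk about~$0$.

For~$\omega$ in~$\{+,-\}^{\mathbb N}$ and an integer $N\ge1$, put
$$\Phi_\omega(c):=c-E_1\circ E_2^N\circ E_3\Bigl(\lim_{\ell\to+\infty}\gamma_{\omega_1}\circ\dots\circ\gamma_{\omega_\ell}(0)\Bigr),$$
all the maps being taken at the parameter~$c$.
As $N\to+\infty$, this holomorphic function converges to $c-E_1(q(c))$, uniformly in $c$ and~$\omega$; here~$q(c)$ is the continuation of~$q$.
The limit has a simple zero at~$c_0$, by the transversality theorem for postcritically finite parameters~\cite[Chapter~V]{DH85}.
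So, for small~$D$ and large~$N$, we have $|\Phi_\omega(c)-\Phi_\omega(c')|\asymp|c-c'|$, and~$\Phi_\omega$ has a unique zero~$c(\omega)$.
This zero is real, and it tends to~$c_0$ uniformly in~$\omega$.
\emph{In this subsection the constants do not depend on $N$ or~$\omega$.}

Let~$T_0$ be the order of the inverse branch $E_1\circ E_2^N\circ E_3$, and put $T_\ell:=T_0+n_{\omega_1}+\dots+n_{\omega_\ell}$.
The orbit of $c=c(\omega)$ is bounded, avoids~$B(0,3r)$, and visits~$B_0$ at the times~$T_\ell$.
So $c>-2$, and this orbit avoids~$\alpha$.
By~(E) the derivative grows exponentially along it, so all cycles are repelling.

The map~$f_c$ is not renormalizable.
Indeed, a periodic interval about~$0$ would contain a point of the orbit of~$c$, and so its interior would contain an endpoint of $V_c\cap\R$.
All of its high iterates would then have~$\alpha$ in their interior, which forces its period to be~$1$.
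Hence~$f_c$ is topologically exact on~$I_c$ by~\cite[Theorem~III.4.1]{dMvS93}, and~$c(\omega)$ is in~$\cN$.

Choose $\sigma>0$ so small that $\sigma n_\pm\le1$ and
\begin{equation}\label{e:initial}
a_k(c(\omega))\ge\sigma k-C\quad\text{for }k\le T_0;
\end{equation}
this is possible by the choice of~$E_2$.
Suppose that $\omega$ and~$\omega'$ share their first~$\ell$ symbols.
By Koebe's theorem, $|\Phi_{\omega'}(c)|\lesssim|Df_c^{T_\ell}(c)|^{-1}$ at $c=c(\omega)$.
With~(E), this gives
\begin{equation}\label{e:close}
|c(\omega')-c|\cdot|Df_c^K(c)|\lesssim e^{-\upsilon(T_\ell-K)}\quad\text{for }K\le T_\ell .
\end{equation}
In particular, for each~$N$ the parameters~$c(\omega)$ form a compact set.

\begin{lemm}\label{l:landing}
There is $t_0<t_*$ such that, for large~$N$, every~$c(\omega)$ satisfies
$$Q_m(t)\lesssim\sum_{k<m}e^{-ta_k-\upsilon(m-k)}\quad\text{for }t\in[t_0,t_*].$$
\end{lemm}

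\begin{proof}
By Lemma~\ref{l:levels}, it is enough to show $S_m(t)\lesssim e^{-\upsilon m}$ for $\K=\C$.
At~$c_0$ this follows from~(T) and the definition of a seed, if~$t_0$ is close to~$t_*$.

Let~$c$ vary in the real interval between $c_0$ and~$c(\omega)$.
A landing point~$y$ is a simple root of $f_c^m(y)=0$, and its orbit cannot meet~$\partial V_c$ because~$V_c$ is nice.
So the landing points of the different parameters correspond by continuation.
By~(E), the derivative $dy/dc=-\sum_{j=1}^m1/Df_c^j(y)$ is bounded.
The same applies to the iterates of~$y$, so $|dv(y)/dc|\lesssim m$.
Thus~$S_m(t)$ changes by a factor of at most $\exp(Cm|c-c_0|)$.
\end{proof}

\begin{lemm}\label{l:dependence}
There is $\eps_0>0$ with the following property.
Let $c$ and~$c'$ be among~$c_0$ and the~$c(\omega)$, and suppose that $\eta:=|c'-c|\cdot|Df_c^K(c)|\le\eps_0$.
Then $|a_K(c')-a_K(c)|\lesssim1$ and $\lambda_K^{c'}(t)=e^{O(K\eta)}\lambda_K^c(t)$.
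\end{lemm}

\begin{proof}
Let~$D'$ be the disk of radius $2\eps_0|Df_c^K(c)|^{-1}$ about~$c$.
For~$s$ in~$D'$, put $d_j:=f_s^j(s)-f_c^j(c)$.
Then
$$\frac{d_{j+1}}{Df_c^{j+1}(c)}=\Bigl(1+\frac{d_j}{2f_c^j(c)}\Bigr)\frac{d_j}{Df_c^j(c)}+\frac{s-c}{Df_c^{j+1}(c)} .$$
If~$\eps_0$ is small, then induction and~(E) give
$$|d_j|\lesssim|s-c|\,|Df_c^j(c)|\lesssim\eps_0e^{-\upsilon(K-j)}\quad\text{for }j\le K.$$
This proves the first assertion.
It also shows that the critical values of~$f_s^K$ avoid~$B(0,2r)$.

So the branches~$G_w$ with $m(w)\le K$ continue holomorphically over~$D'$.
As~$V_s$ is nice, their continuations are exactly the branches of the complex return points of~$f_s$ of order at most~$K$.
For real~$s$, real branches correspond to real branches.
The bounds $G_w(B)\subset B$ and $|DG_w|\le1/4$ on~$B$ hold throughout~$D'$.

Fix~$z$ in~$B$.
By the Schwarz lemma, $G_w(z)$ changes by~$O(\eta)$ between $c$ and~$c'$.
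The function $s\mapsto-\log|DG_w(z)|$ is harmonic, positive, and~$O(K)$, so~$u_w(z)$ changes by~$O(K\eta)$.
Since the~$G_w$ are uniform contractions, each term of $(L_t^K)^n1(0)$ changes by a factor $e^{O(nK\eta)}$.
\end{proof}

\begin{lemm}\label{l:subcritical}
Given~$C'$, if~$N$ is large and $a_k(c(\omega))\ge\sigma\sqrt k-C'$ for every~$k$, then $\lambda^{c(\omega)}(t_*,0)<1$.
\end{lemm}

\begin{proof}
We can suppose $\K=\C$.
By Lemmas \ref{l:eigen} and~\ref{l:landing}, $\lambda(t_*,0)-\lambda_K(t_*)$ tends to~$0$ as $K\to+\infty$, uniformly in~$N$.
For fixed~$K$, Lemma~\ref{l:dependence} shows that~$\lambda_K(t_*)$ tends to its value at~$c_0$ as $N\to+\infty$.
That value is at most $\lambda^{c_0}(t_*,0)$, which is less than~$1$ by Lemma~\ref{l:Bowen}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:steering}}
\partn{1}
We first find a seed with $\chi_{\min}(c_0)<\chi$.
If a seed has $\chi_{\min}(c_0)=\chi$, it is enough to increase~$\chi$ slightly.
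Suppose $\chi_{\min}(c_0)>\chi$.
Choose an ascending loop~$\gamma_+$ of exponent less than $\frac32\chi_{\min}(c_0)$, and put $c_1:=c(+++\cdots)$ for a large~$N$.
The critical orbit of~$f_{c_1}$ is finite, and $\chi<\chicrit(c_1)<\frac32\chi_{\min}(c_0)$.

We have $a_k(c_1)\ge\sigma k-C$ for every~$k$.
By Lemmas \ref{l:landing} and~\ref{l:subcritical}, $Q_m(t_*)$ decays exponentially and $\lambda(t_*,0)<1$.
So $\lambda(t_*,\delta)<1$ for some $\delta<0$, and by Lemma~\ref{l:Bowen} the pair~$(c_1,\chi)$ is a seed.
Part~2 of Lemma~\ref{l:levels} gives
$$\chi_{\min}(c_1)\le\tfrac12\chicrit(c_1)\le\tfrac34\chi_{\min}(c_0).$$
Starting from~$-2$, finitely many repetitions produce the required seed.

\partn{2}
For this seed, apply~\S\ref{ss:parameters} with an ascending loop~$\gamma_+$ and a descending loop~$\gamma_-$.
Given a target~$A$, define~$\omega$ recursively by the rule
$$\omega_{\ell+1}=+\quad\text{if and only if}\quad a_{T_\ell}\bigl(c(\omega_1\cdots\omega_\ell+++\cdots)\bigr)\le A(T_\ell),$$
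and put $c(A):=c(\omega)$.
The sequence~$a_k$ has bounded increments.
So, by~\eqref{e:close} and Lemma~\ref{l:dependence} with $K=T_\ell-O(1)$, the number tested in this rule differs from~$a_{T_\ell}(c(A))$ by at most a constant~$C$.

From $T_\ell$ to~$T_{\ell+1}$, the sequence~$a_k$ moves by more than~$1$ in the direction~$\omega_{\ell+1}$, while~$A$ moves by at most~$1$.
Hence $a_{T_\ell}(c(A))-A(T_\ell)$ increases when it is below~$-C$, and decreases when it is above~$C$.
Together with~\eqref{e:initial} and $A(k)\le\sigma k$, this gives
$$A(k)-C'\le a_k(c(A))\le A(k)+C_N\quad\text{for every }k,$$
where~$C'$ is independent of~$N$, and both constants are independent of~$A$.

Fix~$N$ so large that Lemma~\ref{l:subcritical} applies; this gives part~4.
Parts 1 and~2 follow from Lemmas \ref{l:levels} and~\ref{l:landing}.
If $A=A'$ on~$[0,K']$, then the two sequences of symbols agree up to an index~$\ell$ with $T_\ell>K'$.
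So part~3 follows from~\eqref{e:close} and Lemma~\ref{l:dependence}.
\qed

\section{Prescribing the singularity}\label{s:finale}
We now state the result from which all the existence assertions follow.
It is proved in \S\S\ref{ss:target} and~\ref{ss:proof tech}, and applied in~\S\ref{ss:end}.
For the rest of the paper, put $K_j:=\lfloor\exp(j^{1/3})\rfloor$.

\begin{techthm}
Let $\K\in\{\R,\C\}$ and $t_*>1$.
Let~$\nu$ be a finite measure on~$(0,+\infty)$ with $\int k\,d\nu(k)=+\infty$, such that the numbers $\nu_j:=\nu((K_j,K_{j+1}])$ satisfy $\sum_j\nu_j^s<+\infty$ for some $s\in(0,1)$.
Then there is~$c$ in~$\cN$ such that~$P_c^{\K}$ freezes at~$t_*$, with $\chi=\chicrit(c)$ and $\Delta\sim\psi_\nu^{-1}$.
Moreover, the inverse~$x(\delta)$ of~$\Delta$ extends holomorphically to a half-disk $\{\operatorname{Re}\delta>0,\ |\delta|<\delta_0\}$, on which $|x(\delta)|\lesssim x(|\delta|)$.
\end{techthm}

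\subsection{The target}\label{ss:target}
We use the notation of Proposition~\ref{p:steering}.
Put
$$\theta_j:=t_*-\onu(K_j)\quad\text{and}\quad k_j:=\lfloor(K_j+K_{j+1})/2\rfloor .$$
The aim is to make~$\tau_{K_j}$ follow~$\theta_j$.
Note that $K_{j+1}-K_j\asymp K_jj^{-2/3}$ for large~$j$, which is much larger than~$\sqrt{K_j}$.

Fix a small $\kappa>0$ and then a large~$j_0$.
Increasing~$s$ if necessary, we can suppose $s\theta_{j_0}\ge t_0$.
Start with $A_{j_0}:=A_0$.
Given~$A_j$, define $d_j$, $b_j$, and~$A_{j+1}$ by
$$d_j:=1-\lambda_{K_j}^{A_j}(\theta_j),\qquad e^{-\theta_jb_j}=\kappa d_j,\qquad A_{j+1}(k):=\min\{A_j(k),\,b_j+\sigma|k-k_j|\}.$$
By parts 2 and~4 of Proposition~\ref{p:steering}, $d_{j_0}$ is bounded away from~$0$ for large~$j_0$.
We show by induction that $d_j\ge2^{-j}$.

Assume this for~$j$.
Then $0<b_j=O(j)$, so~$A_{j+1}$ is a target and $A_{j+1}(k_j)=b_j$.
It differs from~$A_j$ only within distance~$2\sqrt{k_j}$ of~$k_j$.
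Let~$A$ be any target that agrees with~$A_{j+1}$ on~$[0,K_{j+1}]$.
It agrees with~$A_j$ on $[0,K_j+\sqrt{K_j}]$, so part~3 of Proposition~\ref{p:steering} gives
\begin{equation}\label{e:before}
1-\lambda_{K_j}^A(\theta_j)=d_j+o(2^{-j}).
\end{equation}
On $[K_j-\sqrt{K_j},K_{j+1}]$ we have $A(k)=\min\{\sigma\sqrt k,\,b_j+\sigma|k-k_j|\}$, and $A\ge0$ everywhere.
So parts 1 and~2 of the same proposition give
$$C^{-1}\kappa d_j\le\sum_{K_j<m\le K_{j+1}}Q_m(\theta_j)\le C\kappa d_j+o(2^{-j}).$$
Here~$C$ and the error terms are independent of $\kappa$ and~$j_0$.
By Lemma~\ref{l:eigen}, this sum is comparable to $\lambda^A_{K_{j+1}}(\theta_j)-\lambda^A_{K_j}(\theta_j)$.
Hence, for small~$\kappa$ and large~$j_0$, there is $\kappa'>0$ independent of~$j$ such that
\begin{equation}\label{e:after}
d_j/2\le1-\lambda_{K_{j+1}}^A(\theta_j)\le(1-\kappa')d_j .
\end{equation}
Take $A=A_{j+1}$.
Since $\theta_{j+1}\ge\theta_j$, part~2 of Lemma~\ref{l:eigen} gives $d_{j+1}\ge d_j/2$.
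This completes the induction.

\begin{lemm}\label{l:summable}
We have $\sum_jd_j^s<+\infty$.
\end{lemm}

\begin{proof}
Put $\Sigma_j:=1+\sum_{i=j_0}^jd_i^s$, and consider the target~$A_{j+1}$.
By part~2 of Proposition~\ref{p:steering}, $v$ is uniformly bounded below on~$\cR$, and
$$\sum_mQ_m(s\theta_j)\lesssim1+\sum_{i=j_0}^je^{-s\theta_jb_i}\le\Sigma_j .$$
As $\theta_{j+1}-\theta_j=\nu_j$, we have $|e^{-\theta_ju_w}-e^{-\theta_{j+1}u_w}|\lesssim\nu_je^{-s\theta_jv(w)}$ on~$B$.
Lemma~\ref{l:eigen} and~\eqref{e:after} now give
$$d_{j+1}\le(1-\kappa')d_j+C\nu_j\Sigma_j .$$
Raise this to the power~$s$ and sum over $j<J$:
$$\bigl(1-(1-\kappa')^s\bigr)\Sigma_J\le2+C^s\,\Sigma_J^s\sum_j\nu_j^s .$$
Since $s<1$, the sequence~$\Sigma_J$ is bounded.
\end{proof}

\subsection{Proof of the Main Technical Theorem}\label{ss:proof tech}
Put $A:=\lim_jA_j$ and $c:=c(A)$.
Then \eqref{e:before} and~\eqref{e:after} hold for every $j\ge j_0$.
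Since $0\le A(k)\le\sigma\sqrt k$, we have $\chicrit(c)=\chi$.

\partn{1}
By Lemma~\ref{l:summable}, $\sum_mQ_m(st_*)\lesssim1+\sum_jd_j^s<+\infty$.
So~$L_{t,0}$ is analytic in~$t$ near~$t_*$, and~\eqref{e:before} gives $\lambda(t_*,0)=1$.

Let $t\ge t_*$.
Then $\lambda(t,0)\le1$, and so $\lambda(t,\delta)<1$ for $\delta>0$.
For $\delta<0$, the return points in part~1 of Proposition~\ref{p:steering} give $\lambda(t,\delta)=+\infty$.
By Lemma~\ref{l:Bowen}, $P_c^{\K}(t)=-t\chi/2$.

For $t<t_*$ close to~$t_*$, part~3 of Lemma~\ref{l:eigen} gives $\lambda(t,0)>1$, and hence $P_c^{\K}(t)>-t\chi/2$.
By convexity, $P_c^{\K}$ freezes at~$t_*$.
We are in case~(a) of Proposition~\ref{p:Bernstein}.

\partn{2}
By~\eqref{e:slope}, $-\lambda_K'(t)$ tends to $H\in(0,+\infty)$ as $K\to+\infty$ and $t\to t_*^-$.
Put $\vartheta:=1-\kappa'/2$.
Then \eqref{e:before} and~\eqref{e:after} imply, for large~$j$,
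$$0<\theta_j-\tau_{K_{j+1}}\le\vartheta(\theta_j-\tau_{K_j}).$$
The second inequality stays true if~$\theta_j$ is replaced on both sides by~$\theta_i$, for $i\le j$.
Iterating it gives $\theta_i-\tau_{K_j}\lesssim\vartheta^{j-i}$ for large $i\le j$.

Take $i=j-\lceil\sqrt j\rceil$, so that $K_i/K_{j+1}\to1$ and $\vartheta^{j-i}=o(K_{j+1}^{-2})$.
For each $\eps>0$ and all large~$K$, we obtain
$$\onu(K)\le t_*-\tau_K\le\onu(K/(1+\eps))+K^{-2}.$$
Integrating against $\delta e^{-\delta K}dK$ yields
$$\psi_\nu(\delta)-O(\delta)\le\tpsi(\delta)\le\psi_\nu((1+\eps)\delta)+O_\eps(\delta).$$
Since $\psi_\nu'(0)=+\infty$, it follows that $\psi_\nu((1-\eps)\delta)\le\tpsi(\delta)\le\psi_\nu((1+2\eps)\delta)$ for small~$\delta$.
Proposition~\ref{p:Bernstein} now gives $\Delta\sim\tpsi^{-1}\sim\psi_\nu^{-1}$.

\partn{3}
Near~$(t_*,0)$, the function $\Lambda(L_{t,\delta})$ is continuous for $\operatorname{Re}\delta\ge0$.
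It is holomorphic in~$t$, and also in~$\delta$ where $\operatorname{Re}\delta>0$.
Its $t$-derivative at~$(t_*,0)$ is $-H\ne0$.
The implicit function theorem gives the extension of~$x$, and with Lemma~\ref{l:eigen} it gives
$$|x(\delta)|\lesssim|\Lambda(L_{t_*,\delta})-1|\lesssim\sum_mQ_m(t_*)\min\{1,m|\delta|\}\asymp1-\lambda(t_*,|\delta|)\lesssim x(|\delta|).$$
The proof is complete.
\qed

\subsection{Proofs of the remaining results}\label{ss:end}
\begin{proof}[Proof of part~1 of Theorem~\ref{t:exact}]
Let $\varphi\sim\psi_\nu^{-1}$.
As $\varphi'(0)=0$, we have $\int k\,d\nu=+\infty$.
The lower bound on~$\varphi$ gives $\onu(k)\le2\psi_\nu(1/k)\lesssim(\log k)^{-1/a}$, so $\onu(K_j)\lesssim j^{-1/(3a)}$.
By H\"older's inequality,
$$\sum_{2^n\le j<2^{n+1}}\nu_j^s\lesssim2^{n(1-s)}2^{-ns/(3a)},$$
which is summable for~$s$ close to~$1$.
So the Main Technical Theorem applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
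\partn{1}
Let~$\Psi$ be equal to~$\varphi^{-1}$ on a small interval~$[0,\delta_1]$ and constant afterwards.
It is concave and bounded, and $\Psi'(0)=+\infty$.
We have $\Psi(\delta)=\int\min\{\delta,y\}\,d(-\Psi')(y)$.
Substituting $k=1/y$, we find a finite measure~$\nu^0$ of unbounded support with $\Psi(\delta)=\int\min\{1,\delta k\}\,d\nu^0(k)$.
Consequently
$$(1-1/e)\Psi\le\psi_{\nu^0}\le\Psi .$$

Let~$\nu^1$ have, for each large integer~$i$, an atom of mass $e^{-\sqrt i}-e^{-\sqrt{i+1}}$ at the point $\sup\{k:\overline{\nu^0}(k)\ge e^{-\sqrt i}\}$.
The quotient of the tails of $\nu^1$ and~$\nu^0$ tends to~$1$ at infinity, so $\psi_{\nu^1}\sim\psi_{\nu^0}$.

Let~$\nu^2$ have an atom of mass $i^{-2}\Psi(2^{-i})$ at~$2^i$, for each $i\ge1$.
The quotient $\Psi(2^{-i})\min\{1,2^i\delta\}/\Psi(\delta)$ is at most~$1$, and for fixed~$i$ it tends to~$0$ with~$\delta$.
So $\psi_{\nu^2}=o(\Psi)$.

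Choose $b<1$ with $b(1-1/e)>1/C$, and put $\nu:=b\nu^1+\nu^2$.
The masses of the atoms of~$\nu$ are summable to the power~$2/3$, so the Main Technical Theorem applies.
It gives $x(\delta)\sim\psi_\nu(\delta)\sim b\psi_{\nu^0}(\delta)$.
Hence $\Psi(\delta)/C\le x(\delta)\le\Psi(\delta)$ for small~$\delta$, which is~\eqref{e:main}.

\partn{2}
If~$\varphi$ is flat, then $\Psi(\delta)=\delta^{o(1)}$.
The atom of~$\nu^2$ in $[1/\delta,2/\delta)$ shows that
$$x(4\delta)-x(\delta)\ge\psi_\nu(3\delta)-\psi_\nu(2\delta)\ge\delta^{o(1)}.$$
By convexity, $\Delta'(x(\delta))\le3\delta/(x(4\delta)-x(\delta))\le\delta^{1-o(1)}$.
So Theorem~\ref{t:smooth} applies.

\partn{3}
For~$c$ in~$\cN$, the map~$f_c|_{I_c}$ has an absolutely continuous invariant probability~\cite{Mis81}, whose entropy equals its Lyapunov exponent~\cite{Led81}.
So $P_c^{\K}(t)\ge0$ for $t\le1$, whereas the pressure is negative at a freezing point.

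Finally, put $\delta_i:=2^{-2^i}$, and let~$\Psi$ be the piecewise linear interpolation of~$\sqrt\delta$ at the points~$\delta_i$.
Then $\varphi:=\Psi^{-1}$ is a profile with $\varphi(x)\ge x^2$, and
$$\Psi(y\delta_i)/\Psi(\delta_i)\to\min\{1,y\}\quad\text{for every }y>0.$$
Suppose~\eqref{e:main} holds for this profile.
By part~2 of Theorem~\ref{t:exact}, there is~$\nu$ with $(1/C-o(1))\Psi\le\psi_\nu\le(1+o(1))\Psi$.

As $R\to+\infty$ we have, uniformly in $y>0$,
$$1-e^{-y}\le(1+o(1))\Bigl[(1-2/e)(1-e^{-Ry})+(R/e)(1-e^{-y/R})\Bigr].$$
Indeed, for large~$R$ the bracket exceeds~$y$ when $y\le1/10$, and it exceeds~$1$ when $y\ge10$.
In between it converges uniformly to $1-2/e+y/e$, the tangent line of $1-e^{-y}$ at $y=1$.
Put $y=\delta_ik$, integrate with respect to~$\nu$, and divide by~$\Psi(\delta_i)$.
Letting $i\to+\infty$ and then $R\to+\infty$ gives $1/C\le1-1/e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:examples}]
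\partn{1}
For a suitable multiple~$\nu$ of $k^{-1-1/\gamma}dk$ on~$(1,+\infty)$, we have $\psi_\nu(\delta)\sim(\delta/A)^{1/\gamma}$.
Apply the Main Technical Theorem.
As $\delta\to0$, the functions $z\mapsto x(z\delta)/x(\delta)$ are locally uniformly bounded on the right half-plane, and they converge to~$z^{1/\gamma}$ for $z>0$.
By Vitali's theorem they converge locally uniformly.
So their inverses $y\mapsto\Delta(yx)/\Delta(x)$, where $x=x(\delta)$, converge to~$y^\gamma$ near $y=1$ with all their derivatives.

\partn{2}
Put $\Psi(\delta):=(A/\log(1/\delta))^{1/a}$ for $\delta\le1/e$, and let~$\Psi$ be constant afterwards.
Let~$Y$ be an exponential random variable of mean~$1$, put $b:=\exp(\E\log Y)$, and define~$\nu$ by $\onu(k)=\Psi(b/k)$.
Then $\psi_\nu(\delta)=\E\Psi(\delta b/Y)$.

The quotient $(\Psi(y\delta)-\Psi(\delta))/(\delta\Psi'(\delta))$ tends to~$\log y$, and it is $O(|\log y|)$ for $y\le\delta^{-1/2}$.
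The event $b/Y>\delta^{-1/2}$ has probability~$O(\sqrt\delta)$, and $\E\log(b/Y)=0$.
Hence
$$\psi_\nu(\delta)=\Psi(\delta)+o(\delta\Psi'(\delta))=\Psi(\delta+o(\delta)).$$
So $\exp(-Ax^{-a})$ is of Bernstein type, and Theorem~\ref{t:exact} applies.
Smoothness follows from the next argument.

\partn{3}
Suppose that $\log\Delta(x)\sim-A'x^{-a}$ for some $A',a>0$, as in part~2 or in~\eqref{e:CR}.
For every $\eps>0$, convexity gives
$$\Delta'(x)\le\frac{\Delta((1+\eps)x)}{\eps x}=\Delta(x)^{(1+\eps)^{-a}+o(1)}.$$
So the condition of Theorem~\ref{t:smooth} holds.
The parameter of~\cite{CR15} belongs to~$\cN$, and the corollary follows.
\end{proof}

\end{document}
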